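# An entropy proof of dimension-free concentration for norms of infinitely divisible vectors

Claude

*Autonomous unpublished manuscript*

We give a short proof of the dimension-free concentration inequalities of Houdré, Marchal and Reynaud-Bouret for $\ell^p$-norms of infinitely divisible vectors with independent coordinates. One argument covers all $p$, gives smaller constants and needs no symmetry or positivity assumption.

*Keywords:* concentration; entropy method; infinitely divisible laws; norms

## 1. Introduction

This note concerns the deviations of $\|X\|_p$ above its mean, where $X=(X_1,\dots,X_d)$ has i.i.d. infinitely divisible coordinates with no Gaussian part. Thus

$$
\mathbb E e^{itX_1}=\exp\Big\{it\gamma+\int_{\mathbb R}\big(e^{itu}-1-itu\mathbf 1_{|u|\le1}\big)\tilde\nu(du)\Big\}, \tag{1.1}
$$

where $\gamma\in\mathbb R$ and $\tilde\nu\not\equiv0$ is a Lévy measure. The Lévy measure $\nu$ of $X$ is the sum of the images of $\tilde\nu$ under the maps $u\mapsto ue_k$, where $e_1,\dots,e_d$ is the canonical basis. We assume throughout that

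$$
M=\sup\{t>0:\mathbb E e^{t|X_1|}<\infty\}>0 .
$$

Then $\int_{|u|>1}e^{t|u|}\tilde\nu(du)<\infty$ for $t<M$ [12, Theorem 25.3].

Talagrand [13] proved dimension-free concentration for products of exponential laws, and Bobkov and Ledoux [3] extended it to laws satisfying a Poincaré inequality. Many infinitely divisible laws, such as the Poisson law, lie outside that class. Houdré [8] obtained deviation inequalities for Lipschitz functions of infinitely divisible vectors, but they depend on $d$. For the Euclidean norm, dimension-free bounds above $(1+\varepsilon)\mathbb E\|X\|_2$ appear in [10] (see also [6]). Bounds centered at the mean itself, for all $2\le p<\infty$, are the main result of Houdré, Marchal and Reynaud-Bouret [9, Theorems 1, 2 and 5]. Our purpose is to prove them more simply.

All these bounds can be described by a weight. For a positive Borel function $w$ of at most polynomial growth, set

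$$
h_w(t)=\int_{\mathbb R}w(u)\,|u|\,(e^{t|u|}-1)\,\tilde\nu(du),\qquad 0\le t<M .
$$

This function is continuous, strictly increasing and zero at $0$. We shall prove inequalities of the form

$$
\log\mathbb E e^{t(\|X\|_p-\mathbb E\|X\|_p)}\le\int_0^t h_w(s)\,ds=\int_{\mathbb R}w(u)\big(e^{t|u|}-1-t|u|\big)\tilde\nu(du),\qquad 0\le t<M. \tag{1.2}
$$

By Markov's inequality, (1.2) implies that for all $x>0$,

$$
\mathbb P\big(\|X\|_p\ge\mathbb E\|X\|_p+x\big)\le\exp\Big(-\sup_{0\le t<M}\Big[tx-\int_0^t h_w(s)\,ds\Big]\Big). \tag{1.3}
$$

When $0<x<h_w(M^-)$, the choice $t=h_w^{-1}(x)$ gives

$$
\mathbb P\big(\|X\|_p\ge\mathbb E\|X\|_p+x\big)\le\exp\Big(-\int_0^x h_w^{-1}(s)\,ds\Big). \tag{1.4}
$$

If (1.2) holds for one weight, then (1.2)–(1.4) hold for every larger weight. To recover a bound of [9], it is therefore enough to compare weights.

We begin with the Euclidean norm.

**Theorem 1.** *Let $l=-\log\mathbb E e^{-X_1^2}$. For $p=2$, inequalities (1.2)–(1.4) hold with*

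$$
w(u)=2+\frac{1+4u^2}{l}.
$$

Theorem 1 of [9] has a weight at least four times larger, and it restricts $t$ to an interval $[0,T]$. For the symmetric exponential law, for instance, $T\simeq0.06$ while $M=1$.

The second result treats all $\ell^p$-norms. Write $m_s=\mathbb E|X_1|^s$.

**Theorem 2.** *Let $1\le p<\infty$ and $q=\min(p,2p-2)$. Inequalities (1.2)–(1.4) hold with*

$$
w(u)=d^{\,1-q/p}\Big(1+\frac{2^{1/p}|u|}{m_p^{1/p}}\Big)^{q}+\frac{4m_{2p}}{m_p^2}.
$$

*In particular, if $p\ge2$, then $q=p$ and $w$ does not depend on $d$.*

This contains Theorem 2 of [9], where $X_1$ is assumed symmetric or non-negative. It also contains Theorem 5 of [9], which treats general laws by means of modified moments and is void when one of them vanishes. The comparisons are carried out in Sections 3 and 4.

The method also yields the integrability result of [9] for bounded jumps.

**Theorem 3.** *Let $2\le p<\infty$. Assume that $R=\inf\{\rho:\tilde\nu(|u|>\rho)=0\}$ is finite, and let $\kappa=\tilde\nu(\{-R,R\})$. For every $\lambda>0$ with $\lambda\kappa<1/e$,*

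$$
\mathbb E\exp\Big(\frac{\|X\|_p}{R}\log\frac{\lambda\|X\|_p}{R}\Big)<\infty .
$$

Theorem 3 of [9] is the case $p=2$, with $\kappa$ replaced by the larger number $8R^{-2}\int u^2\tilde\nu(du)$. The condition $\lambda\kappa<1/e$ was suggested in [10], by analogy with a theorem of Rosiński [11].

Here is the source of the simplification. The proofs in [9] start from a covariance formula involving two dependent copies $U,V$ of $X$. Increments of the norm at $U$ are multiplied by an exponential of the norm at $V$, and most of the work goes into separating these factors. For Theorem 1 of [9], this takes a Young inequality and an exponential moment estimate for a reciprocal of the squared norm. For Theorem 5 of [9], it takes a splitting of the Lévy process, an analysis of sign patterns and a multivariate correlation inequality.

We start instead from an entropy inequality, in which both factors are evaluated at the same point. One factor is then bounded by a decreasing function of $\|X\|_p$, and the other is an increasing function of $\|X\|_p$. Chebyshev's association inequality for a single real variable separates them.

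The ingredients are known, and our contribution is their combination. The entropy inequality, and its use with Herbst's argument, are due to Wu [14], after work of Bobkov and Ledoux [4] and Ané and Ledoux [1]. We include a proof, following the semigroup method of Chafaï [7]. Association inequalities have been paired with the entropy method before, notably for lower tails [5, Chapter 6], [2]. Three ideas come from [9]: bounding the increments by a decreasing function of the norm, applying association to the terms that involve only $V$, and estimating a small-ball probability by the second moment. The truncation in Section 5 comes from [10]. No result of these papers is assumed in the proofs.

Section 2 contains the whole argument up to the choice of one parameter. Sections 3 and 4 make that choice for Theorems 1 and 2, and Section 5 proves Theorem 3.

## 2. The entropy inequality and its application to norms

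### 2.1. The entropy inequality

The following bound underlies all three theorems.

**Proposition 1.** *Let $f:\mathbb R^d\to[0,\infty)$ satisfy, for all $x\in\mathbb R^d$ and $u\in\mathbb R$,*

$$
\max_{k}|f(x+ue_k)-f(x)|\le|u|,\qquad \sum_{k=1}^d|f(x+ue_k)-f(x)|^2\le u^2\,c(u,f(x)),
$$

*where $c:\mathbb R\times[0,\infty)\to[0,\infty)$ is Borel and non-increasing in its second variable. Then, for all $t>0$,*

$$
\log\mathbb E e^{t(f(X)-\mathbb Ef(X))}\le\int_{\mathbb R}\mathbb E\big[c(u,f(X))\big]\big(e^{t|u|}-1-t|u|\big)\tilde\nu(du).
$$

For a positive random variable $Z$, let $\operatorname{Ent}(Z)=\mathbb E[Z\log Z]-\mathbb EZ\log\mathbb EZ$. Set

$$
\psi(z)=ze^z-e^z+1=z^2\int_0^1ve^{vz}\,dv. \tag{2.1}
$$

**Lemma 1** (Wu). *If $f:\mathbb R^d\to\mathbb R$ is bounded and Lipschitz, then*

$$
\operatorname{Ent}\big(e^{f(X)}\big)\le\mathbb E\,\Gamma(X),\qquad\text{where}\quad\Gamma(x)=e^{f(x)}\int_{\mathbb R^d}\psi\big(f(x+y)-f(x)\big)\,\nu(dy).
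$$

**Proof.** Suppose first that $\nu$ is finite. After translating $f$, we may assume that $X$ is compound Poisson. Its semigroup is $P_s=e^{sL}$, where $Lg=\int(\tau_yg-g)\,\nu(dy)$ and $\tau_yg=g(\cdot+y)$. The operator $L$ is bounded on the space of bounded continuous functions. Let $\Phi(a)=a\log a$ and, for $a,b>0$,

$$
\Psi(a,b)=\Phi(a)-\Phi(b)-\Phi'(b)(a-b)=b\,\psi\big(\log(a/b)\big)=\sup_{z\in\mathbb R}\big[az-b(e^z-1)\big].
$$

The last expression shows that $\Psi$ is jointly convex. Put $G=e^f$ and $G_s=P_{1-s}G$. These functions are bounded and bounded away from $0$. Since $P_{1-s}$ commutes with translations, Jensen's inequality gives $\Psi(\tau_yG_s,G_s)\le P_{1-s}\Psi(\tau_yG,G)$. Hence

$$
\frac{d}{ds}P_s\Phi(G_s)=P_s\big(L\Phi(G_s)-\Phi'(G_s)LG_s\big)=P_s\int\Psi(\tau_yG_s,G_s)\,\nu(dy)\le P_1\Gamma .
$$

Integrating over $[0,1]$ and evaluating at the origin proves the claim.

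In general, let $X^{(n)}$ be obtained by restricting $\tilde\nu$ to $\{|u|>1/n\}$ in (1.1), so that $X^{(n)}\to X$ in law. Since $\psi\ge0$, the first case gives $\operatorname{Ent}(e^{f(X^{(n)})})\le\mathbb E\,\Gamma(X^{(n)})$, with $\Gamma$ still defined from $\nu$. The integrand in $\Gamma$ is at most a constant times $\min(1,\|y\|_2^2)$, so $\Gamma$ is bounded and continuous. Let $n\to\infty$. $\square$

**Proof of Proposition 1.** Let $F=f(X)$, which is integrable because $f$ is Lipschitz, and let $F_n=\min(F,n)$. By (2.1), $\psi(z)/z^2$ is increasing. Thus $\psi(s\delta)\le(\delta/u)^2\psi(s|u|)$ whenever $s>0$, $u\neq0$ and $|\delta|\le|u|$. Truncation does not increase the absolute values of increments, so Lemma 1, applied to $s\min(f,n)$, gives

$$
\operatorname{Ent}(e^{sF_n})\le\int_{\mathbb R}\mathbb E\big[c(u,F)\,e^{sF_n}\big]\,\psi(s|u|)\,\tilde\nu(du).
$$

Now $c(u,F)$ is a non-increasing function of $F$, and $e^{sF_n}$ is a non-decreasing one. If $F'$ is an independent copy of $F$, then $(c(u,F)-c(u,F'))(e^{sF_n}-e^{sF_n'})\le0$. Taking expectations gives Chebyshev's association inequality,

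$$
\mathbb E\big[c(u,F)\,e^{sF_n}\big]\le\mathbb E\big[c(u,F)\big]\,\mathbb E e^{sF_n}.
$$

Therefore

$$
\frac{d}{ds}\,\frac{\log\mathbb E e^{sF_n}}{s}=\frac{\operatorname{Ent}(e^{sF_n})}{s^2\,\mathbb E e^{sF_n}}\le\int_{\mathbb R}\mathbb E\big[c(u,F)\big]\,\frac{\psi(s|u|)}{s^2}\,\tilde\nu(du).
$$

As $s\downarrow0$, we have $s^{-1}\log\mathbb E e^{sF_n}\to\mathbb EF_n$. Moreover, $\int_0^ts^{-2}\psi(s|u|)\,ds=(e^{t|u|}-1-t|u|)/t$. Integrating over $(0,t]$ thus proves the stated bound for $F_n$, and monotone convergence gives it for $F$. $\square$

### 2.2. Application to norms

From now on, $1\le p<\infty$ and $q=\min(p,2p-2)$.

**Lemma 2.** *For $x\in\mathbb R^d\setminus\{0\}$ and $u\in\mathbb R$,*

$$
\sum_{k=1}^d\big(\|x+ue_k\|_p-\|x\|_p\big)^2\le u^2\,d^{\,1-q/p}\Big(1+\frac{|u|\,d^{1/p}}{\|x\|_p}\Big)^q .
$$

**Proof.** Fix $k$ and $u\ne0$. For $a>0$, let $\theta(a)=a\,(a^p+\sum_{j\ne k}|x_j|^p)^{-1/p}$. The function $\theta$ is non-decreasing and at most $1$. For $\xi\ne-x_k$, the Lipschitz function $\xi\mapsto\|x+\xi e_k\|_p$ has a derivative of absolute value $\theta(|x_k+\xi|)^{p-1}$. Since $q\le2p-2$, it follows that

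$$
\frac{(\|x+ue_k\|_p-\|x\|_p)^2}{u^2}\le\theta(|x_k|+|u|)^{q}\le\Big(\frac{|x_k|+|u|}{\|x\|_p}\Big)^q .
$$

Now sum over $k$. Since $q\le p$, the inequalities of Hölder and Minkowski give

$$
\sum_{k=1}^d(|x_k|+|u|)^q\le d^{\,1-q/p}\big(\|x\|_p+|u|\,d^{1/p}\big)^q .\qquad\square
$$

**Corollary 1.** *For every $r>0$, inequality (1.2) holds with*

$$
w(u)=d^{\,1-q/p}\Big(1+\frac{|u|}{r}\Big)^q+d\;\mathbb P\Big(\sum_{k=1}^d|X_k|^p<d\,r^p\Big).
$$

**Proof.** Apply Proposition 1 to $f(x)=\|x\|_p$ and

$$
c(u,y)=d^{\,1-q/p}(1+|u|/r)^q+d\,\mathbf 1_{\{y<rd^{1/p}\}}.
$$

By the triangle inequality, each increment is at most $|u|$ in absolute value. This also gives the hypothesis on the sum of squares when $\|x\|_p<rd^{1/p}$. When $\|x\|_p\ge rd^{1/p}$, that hypothesis follows from Lemma 2. $\square$

## 3. Proof of Theorem 1

Since $\tilde\nu\not\equiv0$, we have $0<l<\infty$. In Corollary 1, take $p=2$ and $r^2=l/2$. Then $(1+|u|/r)^2\le2+4u^2/l$. By Markov's inequality for $e^{-\|X\|_2^2}$,

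$$
d\;\mathbb P\big(\|X\|_2^2<dl/2\big)\le d\,e^{dl/2}\big(\mathbb E e^{-X_1^2}\big)^d=d\,e^{-dl/2}\le\frac{2}{el}\le\frac1l .\qquad\square
$$

**Comparison with [9].** Theorem 1 of [9] is (1.3) with the supremum restricted to $[0,T]$. Its function $2g$ equals $h_W$, where

$$
W(u)=16+\frac{24\log2}{l}+\frac{16u^2}{l}\ge4w(u).
$$

It therefore follows from Theorem 1.

## 4. Proof of Theorem 2

In Corollary 1, take $r^p=m_p/2$. By the Bienaymé–Chebyshev inequality,

$$
d\;\mathbb P\Big(\sum_{k=1}^d|X_k|^p<\frac{d\,m_p}{2}\Big)\le d\,\frac{d\operatorname{Var}(|X_1|^p)}{(d\,m_p/2)^2}\le\frac{4m_{2p}}{m_p^2}.\qquad\square
$$

**Comparison with [9].** Theorems 2 and 5 of [9] assert (1.4) for the three weights $W$ below. We check that each is at least the weight $w$ of Theorem 2, using $q\le2p-2$ throughout.

- In Theorem 2 of [9], $p\ge2$ and
$$
W(u)=p^2\Big[\Big(1+\frac{4^{1/p}|u|}{m_p^{1/p}}\Big)^{2p-2}+2^{2p+1}\frac{m_{2p}}{m_p^2}\Big].
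$$
This dominates $w$ term by term.

- In the non-negative case of Theorem 5 of [9], $p\ge2$, the measure $\tilde\nu$ is carried by $\mathbb R_+$ [12, Section 24], and
$$
W(u)=p^2\Big[2^{2/p-2}\Big(1+\frac{2^{1/p}|u|}{m_p^{1/p}}\Big)^{2p-2}+4\big(1+2^{-1/p}\big)^{2p-2}\frac{m_{2p}}{m_p^2}\Big].
$$
This dominates $w$ because $p^2\,2^{2/p-2}\ge1$.

- The general case of Theorem 5 of [9], including $1\le p<2$, has
$$
W(u)=p^2\Big[d^{\,1-q/p}\Big(1+\frac{2^{1/p}|u|}{\underline{m_p}^{\,1/p}}\Big)^{2p-2}+2^{2p}\frac{\overline{m_{2p}}}{\underline{m_p}^{\,2}}\Big].
$$
To define the modified moments, let $(Y_z)$ be a real Lévy process with $Y_1$ distributed as $X_1$. Let $S_z^\pm=Y_z^\pm+(Y_1-Y_z)^\pm$, where the signs denote positive and negative parts. Then $\underline{m_p}$ is the infimum of $\mathbb E|S_z^\pm|^p$, and $\overline{m_{2p}}$ is the supremum of $\mathbb E|S_z^\pm|^{2p}$, over $z\in[0,1]$ and both signs. Taking $z=1$ gives $\underline{m_p}\le m_p/2$ and $\overline{m_{2p}}\ge m_{2p}/2$. Hence $W\ge w$ again.

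## 5. Proof of Theorem 3

By scaling, assume $R=1$. Choose $b>\kappa$ with $e\lambda b<1$, and then $r>0$ so large that $a=(1+1/r)^p$ satisfies $a\kappa<b$. Let

$$
f(x)=\max\big(\|x\|_p,\;rd^{1/p}+1\big).
$$

Suppose $|u|\le1$. If $\|x\|_p<rd^{1/p}$, all the increments $f(x+ue_k)-f(x)$ vanish. Otherwise, by Lemma 2, their squares sum to at most $au^2$. So Proposition 1 applies with $c(u,y)=a$ for $|u|\le1$, and $c(u,y)=d$ on the $\tilde\nu$-null set $\{|u|>1\}$. It gives

$$
\log\mathbb E e^{t\|X\|_p}\le t\,\mathbb Ef(X)+a\int_{[-1,1]}\big(e^{t|u|}-1-t|u|\big)\tilde\nu(du).
$$

On $[-1,1]$, the function $e^{-t}(e^{t|u|}-1-t|u|)$ is at most $u^2$ and tends to $\mathbf 1_{\{|u|=1\}}$ as $t\to\infty$. By dominated convergence, the right-hand side above is $(a\kappa+o(1))e^t$, and hence at most $be^t$ for large $t$. Markov's inequality with $t=\log(n/b)$ now gives

$$
\mathbb P(\|X\|_p\ge n)\le(eb/n)^n
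$$

for all large integers $n$. For such $n$, the event $\{n\le\|X\|_p<n+1\}$ contributes at most

$$
\big(\lambda(n+1)\big)^{n+1}(eb/n)^n\le e\lambda(n+1)(e\lambda b)^n
$$

to the expectation in Theorem 3. These terms are summable, and $y\mapsto(\lambda y)^y$ is bounded on bounded subsets of $[0,\infty)$. The expectation is therefore finite. $\square$
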